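\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Global convergence in pulse coupled oscillators with delays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pulse coupled oscillators with delays are known to synchronize on general graphs if their phases start close together, or if they fire at random. We remove both requirements. A single deterministic phase response curve, centered at the delay, synchronizes almost every initial condition on every rooted graph of any size, even if the graph changes in time. The curve is highly discontinuous, which is unavoidable in its class. For $n$ oscillators with delay below $1/[n(n+1)]$, a simple threshold curve synchronizes every initial condition on strongly connected aperiodic graphs in an explicit finite time. This delay bound is asymptotically sharp for such curves.
\end{abstract}

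\maketitle

Pulse coupled oscillators (PCOs) are a standard model for the synchronization of fireflies, pacemaker cells and wireless sensors. On the complete graph without delays, Mirollo and Strogatz proved that almost every initial condition leads to synchrony \cite{MS}. On general graphs with delays, the deterministic guarantee is local. Nishimura and Friedman showed that ``strong type II'' (S2) phase response curves (PRCs) synchronize strongly connected aperiodic graphs, provided that the phases begin in a range of at most half a cycle \cite{NF}. They later showed that random phases are likely to enter this range when the indegrees are large \cite{NF2}. Global results have needed random signaling \cite{K12,K17,JPC}, or the averaged weak coupling limit on undirected graphs \cite{MT}, or zero delay together with restrictions on the graph or on its size \cite{NWD,Lyu,PT,JPC}. Whether a deterministic rule can synchronize arbitrary networks from general initial conditions has been asked repeatedly, even for zero delay \cite{PC,Lyu,JPC2}. In this paper we construct a PRC that does so from almost every initial condition, with delays.

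The construction is guided by the randomized schemes. These succeed because a lucky run of choices spreads the phase of one node over the whole graph, as in the gossip algorithm of \cite{SS}; see also \cite{K12,JPC}. We show that the initial phases can supply all the luck that is needed. Over a finite time, a rapidly oscillating PRC imitates independent coin tosses, in the spirit of the classical method of arbitrary functions \cite{Hopf}. Superimposing such oscillations on ever sparser sets then handles all times and all graphs at once.

We use the model of \cite{NF}. Each of $n\ge2$ oscillators has a phase $\phi_i\in[0,1)$ that grows at unit speed. When its phase reaches $1$, an oscillator fires and returns to $0$. A signal sent along the edge $j\to i$ arrives a time $\tau_{ij}\in(0,1/2)$ later and replaces $\phi_i$ by $\phi_i+f_{ij}(\phi_i)$, which forces a firing if the result is $1$. We write $P(i)$ for the set of predecessors of $i$, and call firings and receptions \emph{events}. Simultaneous events are processed one at a time, firings first and otherwise in order of index. No signals are en route at time $0$. Unless stated otherwise, all edges share one delay $\tau$ and one curve $f$. An S2 curve satisfies $f(\phi)=-\phi$ on $[0,\tau+\kappa]$ for some $\kappa>0$, $f\le-\tau-\kappa$ on $[\tau+\kappa,B_0]$, and $f\ge0$ on $(B_1,1)$, where $B_0\le B_1<1$. The theorem of \cite{NF} assumes an initial range below $\min(B_0-\tau,1-B_1+\tau)$, and this is the assumption that we remove.

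As a first case, take the ``strong firing'' (SF) curve of \cite{NF} with threshold $B\in(\tau,1)$. This is the S2 curve with $f(\phi)=-\phi$ for $\phi\le B$ and $f(\phi)=1-\phi$ for $\phi>B$. Without delay it synchronizes strongly connected graphs globally when $B<1/n$ \cite{PT}, because some gap between firings must exceed $B$. With delay, cascades of firings take time and can fill these gaps. The following result shows how much delay can be tolerated.

\emph{Theorem 1. Let the graph be strongly connected and aperiodic, with diameter $D$, and let $d$ be such that every node reaches every node by a walk of length exactly $d$. If
\begin{equation}\label{window}
n\tau\le B<1/n-\tau ,
\end{equation}
then from every initial condition the SF oscillators are exactly synchronized by time $n+3+Dd(1+\tau)$.}

To prove this, note that every event leaves the oscillator concerned at phase $0$. Two firings of one oscillator are therefore more than $B$ apart, and an unforced firing comes at least one time unit after any earlier firing of that oscillator. Each forced firing has a parent, namely the firing that caused it $\tau$ earlier. Since $n\tau\le B$, a chain of parents and children involves distinct oscillators, so it has at most $n$ firings. Call an unforced firing together with its descendants a \emph{cascade}, and the number of firings in its longest chain its \emph{depth}. A cascade of depth $k$ that starts at time $t$ has all its firings and receptions in $[t,t+k\tau]$.

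Let $k(l)$ be the largest depth of a cascade starting by time $l$. As $1\le k(1)\le\dots\le k(n+1)\le n$, there is an $l\le n$ with $k(l)=k(l+1)=k$. Choose a cascade of depth $k$ starting at a time $t\le l$. The $k-1$ forced members of a longest chain cannot start a cascade in $[t,t+1)$. Before their turn in the chain they would fire twice within time $B$, and after it they must wait a full unit. So at most $n-k+1$ cascades start in $[t,t+1)$. Every cascade starting before $t+1$ has depth at most $k$. Hence the events in $[t,t+1)$ are covered by at most $n-k+1$ intervals of length $k\tau$, the first beginning at $t$, and these leave at most $n-k+1$ gaps. Now
\begin{multline*}
n(\tau+B)-(n-k+1)(k\tau+B)\\
=(k-1)\,[B-(n-k)\tau]\ge0 ,
\end{multline*}
and $n(\tau+B)<1$, so some gap is longer than $B$. Just before its end, no signal is en route and all phases exceed $B$.

From such a state, the next event at each oscillator $i$ is a firing, at a time $t_i$ say, and $t_i\le t_j+\tau$ for $j\in P(i)$. The extremes $t^-=\min_it_i$ and $t^+=\max_it_i$ thus differ by at most $D\tau$, and $t^-\le n+2$. All signals of this round arrive by $t^-+n\tau$, too early to force a second firing. The last event at $i$ occurs at time $\tau+\max_{j\in P(i)}t_j$. Nothing more happens before $t^-+1+\tau$, which leaves another gap longer than $B$, because $n\tau+B\le2B<1$. A new round follows. Writing its firing times as $t_i'+1+\tau$, we have
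\[
t_i'=\min\Bigl(\max_{j\in P(i)}t_j,\ \tau+\min_{j\in P(i)}t_j'\Bigr).
\]
We finish as in \cite{NF}. This map keeps all values in $[t^-,t^+]$. With $\sigma=\min(\tau,t^+-t^-)$, it passes the property $t_j\ge t^-+\sigma$ from $j$ to every successor of $j$. Every $d$ rounds the range therefore shrinks by at least $\tau$ or vanishes. After $Dd$ rounds all oscillators fire together, which proves Theorem 1.

A threshold satisfying (\ref{window}) exists exactly when $\tau<1/[n(n+1)]$. Conversely, if $n\ge4$ and $\tau\ge1/(n-1)^2$, then no SF curve works on all strongly connected aperiodic graphs with at most $n$ nodes. For $B\ge1/(n-1)$, take an undirected star with a loop at its hub. Start the hub at $0$ and space the $n-1$ leaves evenly, with one about to fire. The hub is reset forever and never fires. For $B<1/(n-1)$, let $\ell$ be the least integer with $(\ell-1)\tau>B$, so that $\ell\le n$ and $B+(\ell-1)\tau<3B<1$. Take a directed $\ell$-cycle with one loop. Start the looped node just below $1$ and the others just above $B$. A single wave of forced firings then circulates forever. The critical delay for SF curves is thus asymptotic to $1/n^2$.

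Stars obstruct many other curves as well, an effect noted in \cite{NF,Lyu}. Say that $f$ has a \emph{trap} if $\phi+f(\phi)$ maps some interval $[a,b]$, with $a\le\tau<b<1$, into $[a,b-c]$ with $c>0$. On a star with more than $1/c$ leaves, start the hub just above $0$ and one leaf just below $1$, and let the leaf phases leave circular gaps smaller than $c$. The hub is in $[a,b]$ when the first signal arrives and can never leave, so it never fires. This happens on an open set of initial conditions. Every S2 curve has the trap $[0,\tau+\kappa]$. So \emph{no S2 curve synchronizes almost all initial conditions on all graphs}, and we must look outside that class.

Call a Borel function $g$ on $(-1/2,1)$ a \emph{profile} if $g(y)$ always lies between $0$ and $y$, inclusive. A profile gives each edge the PRC defined by
\[
\phi+f_{ij}(\phi)=\tau_{ij}+g(\phi-\tau_{ij}).
\]
A signal then moves the receiver toward $\tau_{ij}$, which is its phase if it fired together with the sender. These curves excite below the delay and inhibit above it. With a common delay, all edges have the same curve.

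From now on the delays may differ between edges, and the graph may change. A \emph{network} consists of delays $\tau_{ij}\in(0,1/2)$, a number $h>1$, and loopless directed graphs $G_0,G_1,\dots$ on the $n$ nodes. The graph $G_k$ carries the signals fired during the \emph{slot} $[kh,(k+1)h)$; in \cite{NF}, $h=1+\tau$. A \emph{root} of a graph is a node from which all nodes can be reached. We call the network \emph{rooted} if, for some $w$, the union of any $w$ consecutive graphs has a root. This includes every fixed graph with a root, periodic or not. Fix a transcendental number $\lambda\in(0,1)$, such as $1/e$. We can now state the main result.

\emph{Theorem 2. For every $\epsilon>0$ there is a profile $g$, equal to $\lambda y$ outside a set of measure at most $\epsilon$, such that every rooted network, of any size, converges to synchrony from almost every initial condition. That is, for Lebesgue almost every $z=\phi(0)\in[0,1)^n$ there is a $\theta$ such that $t-\phi_i(t)\to\theta\pmod 1$ for all $i$, and each oscillator eventually fires exactly once near each time in $\theta+\mathbb Z$.}

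For the proof, put $u_i=t-\phi_i(t)$, which is constant between events. A firing at time $s$ raises $u_i$ from $s-1$ to $s$. When $i$ receives a signal that $j$ fired at time $s$,
\begin{equation}\label{update}
u_i\to s-g(y),\qquad y=s-u_i\in[-\tau_{ij},1-\tau_{ij}).
\end{equation}
We call $y$ the \emph{argument} of the reception. Define the \emph{spread} as the length of the shortest arc of $\mathbb R/\mathbb Z$ that contains all $u_i$ and the firing times of all signals en route.

Two facts hold for every profile. A signal can raise a phase only up to $\tau_{ij}<1/2$, so the firings of one oscillator are at least $1/2$ apart. There are thus at most $n^2(2t+1)$ receptions in an interval of length $t$. Also, an arc of length $\rho<\min\tau_{ij}$ that contains all these points contains them forever. Indeed, $y$ is then congruent to a number in $[-\rho,\rho]$, and so equals it by (\ref{update}). The new $u_i$ lies between the old one and $s$, in the same lift of the arc to $\mathbb R$, and a firing moves $u_i$ to the next lift. It therefore suffices to show that the spread becomes arbitrarily small, since the nested arcs then shrink to the required point $\theta$.

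Let $\mathcal N_m$ be the class of rooted networks with $n\le m$, $w\le m$ and $1+1/m\le h\le m$. Each rooted network belongs to $\mathcal N_m$ for all large $m$. Call a profile \emph{simple} if its domain splits into finitely many intervals, on each of which it equals $\lambda y$ plus a constant. We write $|E|$ for Lebesgue measure.

\emph{Lemma. Let $g$ be a simple profile, $m\ge2$ and $0<\eta<1/2$. There are constants $N,\Lambda>0$ and a simple profile $g'$, differing from $g$ on a set of measure at most $12\eta$, such that the following hold under $g'$ for every network in $\mathcal N_m$.}

\emph{(i) Outside a set of $z$ of measure at most $2^{-m}$, the spread falls to $1/m$ or less within the first $N$ slots.}

\emph{(ii) For each Borel set $E$, the $z$ for which some argument in the first $N$ slots lies in $E$ have measure at most $\Lambda|E|$.}

First, we reach a small spread using coin tosses. Divide time into \emph{attempts} of $L=m^2(m+1)+1$ slots. An attempt has at most $K=m^2(2mL+1)$ receptions. Put $\delta=1/(2mK)$, and let $q(y)$ be $y$ rounded toward zero to a multiple of $\delta$. Define the simple profiles
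\begin{align*}
g^{\rm hold}(y)&=q(y)+\lambda\,[y-q(y)],\\
g^{\rm copy}(y)&=\lambda\,[y-q(y)] .
\end{align*}
By (\ref{update}), holding moves $u_i$ by at most $\delta$, and copying puts $u_i$ within $\delta$ of $s$. In the \emph{random system}, each reception independently uses $g^{\rm hold}$, $g^{\rm copy}$ or $g$, with probabilities $\eta$, $\eta$ and $1-2\eta$.

We claim that from any state at the start of an attempt, some sequence of holds and copies leaves a spread of at most $1/m$ at its end. Group all but the last slot into $m^2$ blocks of $m+1$ slots. In each block the union of the first $m$ graphs has a root, so some node $r$ is such a root in at least $m$ blocks. Declare $r$ \emph{informed} at the start of the attempt. Let an uninformed oscillator copy the first signal it receives that was fired by an informed one, and thereby become informed. At all other receptions, hold.

Once informed, an oscillator loses at most $K\delta<1/m$ of phase during the attempt, so it fires in every later slot. Consider a block with root $r$ that begins with some oscillator uninformed. One of its first $m$ graphs has an edge from the informed set to its complement, and a signal sent along this edge arrives before the block ends. The informed set therefore grows in each such block. All oscillators are informed before the last slot, and during that slot all older signals arrive. By induction, after $l$ receptions every informed $u_i$, and the firing time of every signal from an informed oscillator, is within $l\delta$ of the starting value of $u_r$, modulo $1$. The final spread is at most $2K\delta=1/m$, as claimed.

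Whatever happened earlier, an attempt thus ends with spread at most $1/m$ with probability at least $\eta^K$. Choose $R$ with $(1-\eta^K)^R\le2^{-m-1}$ and set $N=RL$. Call a run \emph{successful} if one of its first $R$ attempts ends with spread at most $1/m$. The random system fails with probability at most $2^{-m-1}$.

Next, we show that different receptions depend on $z$ in different ways. A \emph{history} is the ordered list of the events of a run during the first $N$ slots. It records the oscillator and slot of each event. For each reception it also records the signal, the profile used, and the affine piece of that profile. Only finitely many histories occur in all of $\mathcal N_m$. Initially $u_i=-z_i$, and (\ref{update}) does not involve the delays in the new value of $u_i$. So along a given history every $u_i$, every firing time, and the successive arguments $y_1,\dots,y_p$ are affine functions of $z$ that depend only on the history.

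\emph{The gradients of $y_1,\dots,y_p$ are nonzero and pairwise distinct.} To see this, put $\mu=1-\lambda$ and $v_i=-\nabla u_i$. Initially $v_i$ is the unit vector $e_i$, and firing does not change it. A signal from $j$ carries the value $v$ that $v_j$ had when $j$ fired. Its reception at $i$ has $\nabla y=v_i-v$ and replaces $v_i$ by $v_i+\mu(v-v_i)$. The coordinates of these vectors are thus integer polynomials in $\mu$, with
\[
v_i=e_i+\mu\sum_k(e_k-e_i)+O(\mu^2),
\]
where the sum has one term for each signal that $i$ has received, $k$ being its sender. The constant term of $\nabla y$ is $e_i-e_j\neq0$, which identifies the edge. The coefficient of $\mu$ in the $i$th coordinate of $\nabla y$ is $-(A+A')$. Here $A$ counts the earlier receptions at $i$, and $A'$ counts the signals from $i$ that $j$ had received when it fired. Along successive receptions on one edge, $A$ strictly increases and $A'$ does not decrease. The gradients are therefore distinct and nonzero as polynomials, and they remain so at the transcendental number $\mu$.

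Third, we remove the coins. For a positive integer $M$, with $\{\cdot\}$ denoting the fractional part, define the simple profile
\begin{equation}\label{splice}
g'(y)=\begin{cases}
g^{\rm hold}(y), & \{Me^y\}\in[0,\eta),\\
g^{\rm copy}(y), & \{Me^y\}\in[\eta,2\eta),\\
g(y), & \text{otherwise.}
\end{cases}
\end{equation}
The substitution $x=e^y\in(1/2,3)$, with $dy\le2\,dx$, shows that $g'$ differs from $g$ on a set of measure at most $12\eta$. Every run under $g'$ follows one of the histories above. Its arguments therefore come from a finite list of nonconstant affine functions of $z$, which gives (ii).

Fix a history and a nonzero vector $k\in\mathbb Z^p$, and let $\Phi(z)=\sum_lk_le^{y_l(z)}$. Exponentials of affine functions with distinct gradients are linearly independent. Since the gradients here are also nonzero, the analytic function $\Phi$ is not constant, so $\nabla\Phi\ne0$ almost everywhere. Hence $\Phi$ maps Lebesgue measure on any cube $Q$ to an absolutely continuous measure, and the Riemann--Lebesgue lemma gives
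\[
\int_Q e^{2\pi\mathrm iM\Phi(z)}\,dz\to0\qquad(M\to\infty).
\]
These integrals are, up to normalization, the nontrivial Fourier coefficients of the law of $(\{Me^{y_1}\},\dots,\{Me^{y_p}\})$ for $z$ uniform in $Q$. By Weyl's criterion, this law tends to the uniform law on the $p$-dimensional torus.

Let $X_M$ be the set of $z$ at which (\ref{splice}), applied to each $y_l(z)$, selects the profile recorded in the history. Let $\omega$ be the probability that the random system draws this sequence of profiles. We have shown that
\begin{equation}\label{equi}
|X_M\cap Q|\to\omega\,|Q|
\end{equation}
for every cube $Q$. The convergence extends uniformly to all convex sets $Q\subset[0,1)^n$. This is because each of them agrees with a union of cells from a grid of mesh $\gamma$ up to measure $O(\gamma)$, with a constant depending only on $n$.

Given a network in $\mathcal N_m$, let $Z$ be the set of $z$ for which the recorded profiles produce this history and a successful run. Membership in $Z$ is decided by linear inequalities in $z$. They compare scheduled event times with each other and with slot boundaries, compare arguments with the ends of the affine pieces, and test the spread. Their number is bounded independently of the network, so $Z$ is a disjoint union of boundedly many convex sets. For uniform $z$, the random system succeeds with probability $\sum\omega|Z|$, summed over histories. The deterministic system with profile $g'$ succeeds on a set of measure $\sum|X_M\cap Z|$. By (\ref{equi}), one large $M$ makes these sums differ by less than $2^{-m-1}$ for all networks in $\mathcal N_m$ at once. This proves (i), and with it the Lemma.

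Finally, we apply the Lemma repeatedly. Start from $g_1(y)=\lambda y$. For $m\ge2$, apply it to $g_{m-1}$ with
\[
12\,\eta_m=2^{-m}\min(1,\epsilon,1/\Lambda_2,\dots,1/\Lambda_{m-1}),
\]
obtaining $g_m$, $N_m$ and $\Lambda_m$. The sets $E_m=\{g_m\ne g_{m-1}\}$ have total measure at most $\epsilon$. By the Borel--Cantelli lemma, $g_m(y)$ is eventually constant for almost every $y$. Let $g(y)$ be this constant where it exists, and $\lambda y$ elsewhere. Then $g$ is a profile, equal to $\lambda y$ outside $\bigcup_mE_m$. It equals $g_m$ outside $\bigcup_{k>m}E_k$, a set of measure at most $2^{-m}/\Lambda_m$.

Now fix a rooted network, and take $m$ so large that it belongs to $\mathcal N_m$. By (ii), the runs under $g$ and $g_m$ coincide during the first $N_m$ slots, except on a set of $z$ of measure at most $2^{-m}$. By (i), the set of $z$ whose spread under $g$ never falls to $1/m$ then has measure at most $2^{1-m}$. Letting $m\to\infty$ shows that the spread becomes arbitrarily small for almost every $z$. This completes the proof of Theorem 2.

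For fixed graphs, the connectivity assumption is the weakest possible. A graph without a root has two disjoint groups of nodes that hear nothing from outside. Adding a small constant to the initial phases of one group shifts its motion in time and leaves the other group unaffected. By Fubini's theorem, the two synchronize only from a null set.

The irregularity of $g$ is also forced. Suppose that a profile is continuous at a point $y\in(0,1-\tau)$ where $g(y)<y$. Since no phase $\phi$ is sent above $\max(\phi,\tau)$, the interval $[0,\tau+y]$ is a trap, and the profile fails on large stars. Suppose instead that $g(y)=y$ for almost every $y\in(0,1-\tau)$. Then two coupled oscillators ignore each other for almost every phase difference in $(\tau,1-\tau)$. So \emph{any profile satisfying Theorem 2 must inhibit on a set of positive measure, and must be discontinuous at every point where it inhibits}. Finitely many pieces do suffice for bounded size and accuracy, since $g_m$ brings every network in $\mathcal N_m$ to spread $1/m$ outside a set of measure $2^{-m}$.

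Theorem 2 is an existence result, and it gives up some features of the local theorem of \cite{NF}. Convergence is asymptotic, we obtain no rate, and each curve must be centered exactly at its delay. We have also not removed the exceptional null set. Whether some PRC synchronizes \emph{every} initial condition on every strongly connected aperiodic graph of a given size remains open for delays beyond the range of Theorem 1.

In summary, deterministic PCOs with delays do not need to start near synchrony. For delays below about $1/n^2$, the strong firing curve synchronizes every initial condition in finite time, and this range is asymptotically the best possible for that curve. No S2 curve works for networks of all sizes. One profile nevertheless synchronizes almost every initial condition on all rooted networks, with no random signaling, no state besides the phase, and no knowledge of the size of the network.

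\begin{thebibliography}{99}

\bibitem{MS} R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. \textbf{50}, 1645 (1990).

\bibitem{NF} J. Nishimura and E. J. Friedman, \emph{Robust convergence in pulse coupled oscillators with delays}, arXiv:1105.3514.

\bibitem{NF2} J. Nishimura and E. J. Friedman, \emph{Probabilistic convergence guarantees for type II pulse coupled oscillators}, arXiv:1204.3209.

\bibitem{K12} J. Klinglmayr, C. Kirst, C. Bettstetter, and M. Timme, New J. Phys. \textbf{14}, 073031 (2012).

\bibitem{K17} J. Klinglmayr, C. Bettstetter, M. Timme, and C. Kirst, IEEE Trans. Autom. Control \textbf{62}, 1606 (2017).

\bibitem{JPC} M. U. Javed, J. I. Poveda, and X. Chen, \emph{Scalable resetting algorithms for synchronization of pulse-coupled oscillators over rooted directed graphs}, arXiv:2006.11856.

\bibitem{MT} E. Mallada and A. Tang, \emph{Synchronization of weakly coupled oscillators: coupling, delay and topology}, arXiv:1303.7248.

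\bibitem{NWD} F. N\'u\~nez, Y. Wang, and F. J. Doyle III, IEEE Trans. Autom. Control \textbf{60}, 1710 (2015).

\bibitem{Lyu} H. Lyu, \emph{Global synchronization of pulse-coupled oscillators on trees}, arXiv:1604.08381.

\bibitem{PT} J. I. Poveda and A. R. Teel, Automatica \textbf{99}, 41 (2019); restated as a lemma in Ref.~\cite{JPC}.

\bibitem{PC} A. V. Proskurnikov and M. Cao, \emph{Synchronization of pulse-coupled oscillators and clocks under minimal connectivity assumptions}, arXiv:1510.02338.

\bibitem{JPC2} M. U. Javed, J. I. Poveda, and X. Chen, \emph{A stochastic binary vertex-triggering resetting algorithm for global synchronization of pulse-coupled oscillators}, arXiv:2203.06707.

\bibitem{SS} A. Sarlette and R. Sepulchre, \emph{Synchronization on the circle}, arXiv:0901.2408.

\bibitem{Hopf} E. Hopf, \emph{On causality, statistics and probability}, J. Math. and Phys. \textbf{13}, 51 (1934).

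\end{thebibliography}

\end{document}
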